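\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{example}{\textbf{Example}}
\newtheorem{lemma}{\textbf{Lemma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\sk}{\mathsf{k}}

\begin{document}

\title{Casselman's Functionals and Extensions of Verma Modules}
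\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casselman's problem asks for the values of the intertwining integrals on test
functions that come from the residue field. We pose it for semi-invariant
distributions on the representation space of a quiver over a nonarchimedean
local field, and answer it in every cohomological degree. The test functions
generate a direct summand of the Schwartz space. We prove that the Ext groups
of this summand against an unramified character are the Ext groups between two
Verma modules for the quantum group of the quiver. When there are finitely many
orbits, as for all Dynkin quivers, the same holds for the whole Schwartz space.
As applications, we identify higher branching multiplicities for principal
series of $\GL_n$ with extensions of Verma modules, and the deformed
R-polynomials of Bump and Nakasuji for $\GL_n$ with the coordinates of a
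singular vector for quantum $\mathfrak{sl}_{2n}$.
\end{abstract}

\section{Statement of Results}

This section contains the four main theorems. The first two are proved in
Section~\ref{proofs}. In Section~\ref{apps} we deduce the other two and show
where the Kazhdan-Lusztig R-polynomials appear.

Let $F$ be a nonarchimedean local field of any characteristic, with integers
$\oo$, uniformizer $\varpi$ and residue field $k$ of cardinality $q$. We first
recall Casselman's problem for $\GL_n(F)$. Let $B=TU$ be the upper triangular
Borel subgroup and $J$ the Iwahori subgroup. For $\zz\in(\C^\times)^n$, the
unramified principal series $V_\zz$ consists of the smooth functions with
$f(bg)=(\delta^{1/2}\chi_\zz)(b)f(g)$. Each permutation $v$ gives an
intertwining operator
\[\mathcal{A}_v:V_\zz\to V_{v\zz},\qquad
\mathcal{A}_vf(g)=\int_{U\cap vU_-v^{-1}}f(v^{-1}xg)\,dx,\]
defined for regular $\zz$ by analytic continuation. Let $\phi_u$ be the
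restriction of the spherical vector to $Bu^{-1}J$. The basis of $V_\zz^J$
introduced by Casselman~\cite{Cas} is dual to the functionals
$f\mapsto\mathcal{A}_vf(1)$, and his problem is to compare it with the
$\phi_u$. In the notation of Bump and Nakasuji~\cite{BN}, one wants to
understand
\[\overline{r_{u,v}}=\mathcal{A}_v\phi_u(1),\qquad
m_{u,v}=\sum_{u\leqslant x\leqslant v}\overline{r_{x,v}}.\]

Bump and Nakasuji showed, for all split groups, that the $r_{u,v}$ deform the
Kazhdan-Lusztig R-polynomials. Other formulas for them are in \cite{NN,SZZ}.
The conjectures in \cite{BN} on the factorization and the poles of $m_{u,v}$
were proved by Aluffi, Mihalcea, Sch\"urmann and Su~\cite{AMSS}. We take up the
broader suggestion of \cite{BN}, that something like Kazhdan-Lusztig theory
lies behind these integrals. Kazhdan-Lusztig theory describes Verma modules. We
will see that Casselman's functionals for $\GL_n$ are homomorphisms of Verma
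modules, and that this is one instance, in degree zero, of a general theorem.

Let $Q$ be a finite quiver without loops, with vertex set $I$. Let $\alpha_i$
be the standard basis of $\Z^I$, and put
\[\langle\alpha,\gamma\rangle=\sum_{i}\alpha(i)\gamma(i)
-\sum_{i\to i'}\alpha(i)\gamma(i'),\qquad
(\alpha,\gamma)=\langle\alpha,\gamma\rangle+\langle\gamma,\alpha\rangle.\]
Fix a dimension vector $\beta\neq0$, and let
\[E=\bigoplus_{i\to i'}\Hom(F^{\beta(i)},F^{\beta(i')}),\qquad
G=\prod_i\GL_{\beta(i)}(F).\]
The group $G$ acts by $g\phi(x)=\phi(g^{-1}x)$ on the space $\cS=\cS(E)$ of
locally constant compactly supported functions. Fix also an unramified
character
\[\chi(g)=\prod_i\zeta_i^{\val\det g_i},\qquad\zeta\in(\C^\times)^I,\]
and write $\zeta^\gamma=\prod\zeta_i^{\gamma(i)}$. The elements of
$\Hom_G(\cS,\chi)$ are the \textit{semi-invariant distributions}. The zeta
integrals of Tate and Igusa give examples, and so do Casselman's functionals.

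A function $a$ on $E(k)$ gives $\widetilde a\in\cS$, by inflation to $E(\oo)$
and extension by zero. These test functions take the place of the $\phi_u$. Let
$\cS_0\subseteq\cS$ be the $G$-submodule that they generate.

Next we describe the quantum group. Let $\cH=\bigoplus\cH_\gamma$ be the Hall
algebra, where $\cH_\gamma$ is the space of functions on isomorphism classes of
representations of $Q$ over $k$ of dimension $\gamma$. Its product and bilinear
form are
\[(ab)(N)=q^{\langle\deg a,\deg b\rangle/2}\sum_{N'\subseteq N}a(N/N')\,b(N'),
\qquad(a,b)=\sum_N\frac{a(N)b(N)}{|\Aut N|}.\]
Let $\cH_+$ be the part of nonzero degree. Choose a real homogeneous
orthonormal basis $(\ff_j)$ of the orthogonal complement of $\cH_+^2$ in
$\cH_+$, and let $\alpha_j=\deg\ff_j$. There is one $\ff_i$ for each vertex
$i$, and in general there are others. By Ringel~\cite{Rin}, Green~\cite{Gre}
and Sevenhant and Van den Bergh~\cite{SV}, $\cH$ is the negative half of a
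quantized generalized Kac-Moody algebra
\[\mathbf{U}=\cH\otimes\C[\sk_j^{\pm1}]\otimes\cH.\]
If $\se_j$ are the generators of the second copy of $\cH$, the cross relations
are
\[\se_j\ff_l-\ff_l\se_j=\delta_{j,l}(\sk_j-\sk_j^{-1}),\quad
\sk_j\ff_l\sk_j^{-1}=q^{-(\alpha_j,\alpha_l)/2}\ff_l,\quad
\sk_j\se_l\sk_j^{-1}=q^{(\alpha_j,\alpha_l)/2}\se_l.\]
The generators indexed by $I$ give the quantum group
$\mathbf{U}(\mathfrak{g})$, with parameter $q^{1/2}$, of the Kac-Moody algebra
$\mathfrak{g}$ whose Dynkin diagram is $Q$. For a Dynkin quiver,
$\mathbf{U}=\mathbf{U}(\mathfrak{g})$.

Define a weight $\lambda=(\lambda_j)$ and a character $t$ of $\Z^I$ by
\begin{equation}\label{dictionary}
q^{\lambda_j}=q^{\langle\beta-\alpha_j,\alpha_j\rangle}\zeta^{-\alpha_j},\qquad
t^\gamma=q^{\langle\beta,\gamma\rangle}\zeta^{-\gamma}.
\end{equation}
In the usual notation for $\mathfrak{g}$, this says
$t^\gamma=q^{(\lambda+\rho,\gamma)}$, and every weight of $\mathfrak{g}$ arises
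from some $\chi$. A \textit{weight module} will mean a $\Z^I$-graded
$\mathbf{U}$-module on which $\ff_j$ and $\se_j$ have degrees $\alpha_j$ and
$-\alpha_j$, and $\sk_j$ acts in degree $\gamma$ by
$q^{(\lambda_j-(\gamma,\alpha_j))/2}$. The Verma module $M(\lambda-\gamma)$ is
the universal weight module generated by a vector of degree $\gamma$ that is
\textit{singular}, meaning killed by all the $\se_j$. We identify $M(\lambda)$
with $\cH$. Ext groups are taken in weight modules for $\mathbf{U}$, and in
smooth representations for $G$.

\begin{theorem}\label{main}
The module $\cS_0$ is a direct summand of $\cS$. For every unramified $\chi$
and every $i\geqslant0$,
\begin{equation}\label{mainiso}
\Ext^i_G(\cS_0,\chi)\cong
\Ext^i_{\mathbf{U}}\bigl(M(\lambda-\beta),M(\lambda)\bigr).
\end{equation}
For $i=0$, the isomorphism takes a functional $D$ to the singular vector
$\theta\in\cH_\beta$ given by
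\begin{equation}\label{theta}
\theta(N)=|\Aut N|\;D(\widetilde{1_N}),
\end{equation}
where $1_N$ is the characteristic function of the orbit of $N$ in $E(k)$. The
corresponding Ext group for $\mathbf{U}(\mathfrak{g})$ is a direct summand of
the right-hand side of~(\ref{mainiso}).
\end{theorem}

The case $i=0$ answers Casselman's problem for quivers. A list of numbers is
the list of values $D(\widetilde{1_N})$ of a semi-invariant distribution if and
only if the vector (\ref{theta}) is singular. No regularity is assumed
of~$\chi$.

We say that $\beta$ has \textit{finite type} if
$\langle\gamma,\gamma\rangle\geqslant1$ whenever $0<\gamma\leqslant\beta$. This
is the condition that there be finitely many orbits over an algebraically
closed field. It holds for every $\beta$ if $Q$ has type $A$, $D$ or $E$.

\begin{theorem}\label{finite}
If $\beta$ has finite type, then for every unramified $\chi$ and every
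$i\geqslant0$,
\[\Ext^i_G(\cS,\chi)\cong
\Ext^i_{\mathbf{U}(\mathfrak{g})}\bigl(M(\lambda-\beta),M(\lambda)\bigr).\]
For $i=0$ the isomorphism is again given by~(\ref{theta}).
\end{theorem}

For a semisimple Lie algebra, the classical counterparts of the groups on the
right are a central object of Kazhdan-Lusztig theory. Gabber and
Joseph~\cite{GJ} expected their dimensions to be given by the coefficients of
R-polynomials, and Boe~\cite{Boe} found that they are more complicated. In a
regular integral block they are the cohomology groups of open Richardson
varieties; see~\cite{RSW}. Theorem~\ref{finite} realizes their quantum
analogues by $p$-adic harmonic analysis. Only general linear groups are used,
even when $\mathfrak{g}=E_8$.

\begin{example}
Let $Q$ be $1\to2$ and $\beta=(1,1)$, so that $E=F$ and
$\mathfrak{g}=\mathfrak{sl}_3$. Tate's distribution $|x|^s\,d^\times x$ has
$\zeta=(q^s,q^{-s})$ and $\lambda=(-s,s-1)$. Up to a scalar, $\theta$ takes the
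value $1$ on the nonzero orbit and $(q-1)/(q^s-1)$ on the zero orbit. At $s=1$
we get Haar measure and the singular vector $\ff_1\ff_2$. At the pole $s=0$ we
get the delta function and the singular vector $\ff_2\ff_1$.
\end{example}

To return to principal series, let $Q$ be a star. It has a central vertex $0$
with $\beta(0)=n$, and $m$ arms. Each arm is a chain
$1\to\cdots\to r$, followed by an arrow $r\to0$, with
$0<\beta(1)<\cdots<\beta(r)<n$. Let $P\subset\GL_n(F)$ be the stabilizer of the
standard flag with these dimensions. We attach to the arm the representation
$\pi$ on the smooth functions satisfying
\begin{equation}\label{arm}
f(pg)=\prod_{j=1}^r\zeta_j^{-\val\det p^{(j)}}f(g),\qquad p\in P,
\end{equation}
where $p^{(j)}$ is the upper left block of size $\beta(j)$. Up to a twist, this
is the general representation induced from an unramified character of $P$.

\begin{theorem}\label{branching}
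Let $\pi_1,\ldots,\pi_m$ be attached to the arms of a star, and let
$\chi_0=\zeta_0^{\val\det}$. Assume that $\beta$ has finite type, and that
$t^\gamma\notin\{q,q^2,\ldots\}$ for every positive root $\gamma$ supported on
an arm. Then for every $i\geqslant0$,
\[\Ext^i_{\GL_n(F)}(\pi_1\otimes\cdots\otimes\pi_m,\chi_0)\cong
\Ext^i_{\mathbf{U}(\mathfrak{g})}\bigl(M(\lambda-\beta),M(\lambda)\bigr).\]
\end{theorem}

This is an Ext branching law in the sense of Prasad~\cite{Pra}. Besides the
Dynkin stars, it covers the Rankin-Selberg case of two full flags and a line.
If $\pi$ is a twist of $V_\zz$, the condition on its arm holds when
$|z_1|\leqslant\cdots\leqslant|z_n|$, that is, for standard modules. Two full
flags give a quiver of type $A_{2n-1}$. Let $N_u$ be its representation over
$k$ formed by the translate of the standard flag by $u$ on the first arm, and
the standard flag on the second.

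\begin{theorem}\label{casselman}
Assume that $z_a/z_b\notin q^\Z$ for $a\neq b$. Let
$\mathfrak{g}=\mathfrak{sl}_{2n}$ and $\beta=(1,2,\ldots,n,\ldots,2,1)$, and let
$t=q^{\lambda+\rho}$ be given by the diagonal matrix
\begin{equation}\label{tv}
(z_1,\ldots,z_n,\;q^{-1}z_{v^{-1}(n)},\ldots,q^{-1}z_{v^{-1}(1)}).
\end{equation}
Then $M(\lambda)$ has a unique singular vector $\theta$ of degree $\beta$ with
$\theta(N_v)=q^{-l(v)}$, and
\[\theta(N_u)=q^{-l(u)}\,\overline{r_{u,v}},\qquad
m_{u,v}=\sum_{u\leqslant x\leqslant v}q^{l(x)}\theta(N_x).\]
\end{theorem}

The numbers $q^{-l(u)}\overline{r_{u,v}}$ are exactly the coefficients of the
Yang-Baxter element $\mu_\zz(v)$ in \cite{BN}. So that element is the
restriction of a singular vector to pairs of flags.

The closest earlier work that we know is that of Hong and Sun~\cite{HS} and
Hong~\cite{Hon}. They study semi-invariant distributions through Ext groups,
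one orbit at a time, and treat certain matrix spaces explicitly. Different
links between $p$-adic $\GL_n$ and highest weight modules or quantum groups are
in \cite{AS,BBBF}. Our proof resolves $\cS_0$ over a Bruhat-Tits building and
recognizes the result as the Hochschild complex of $\cH$. The resolution is
modeled on those of Schneider and Stuhler~\cite{SS} and Meyer and
Solleveld~\cite{MS}. The projection onto $\cS_0$ is modeled on the formula of
Bezrukavnikov, Kazhdan and Varshavsky~\cite{BKV} for the Bernstein projector.
Their idempotents come from congruence subgroups, while ours come from lattices
in $E$. The passage from Hochschild homology to an adjoint action is a familiar
device for Hopf algebras; see~\cite{FT}.

\section{\label{proofs}Proofs}

We begin on the side of the quantum group. Green's theorem~\cite{Gre} says that
the adjoint $\Delta:\cH\to\cH\otimes\cH$ of the multiplication is an algebra
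homomorphism, for the product
\[(a\otimes b)(a'\otimes b')=q^{(\deg b,\deg a')/2}aa'\otimes bb'.\]
The $\ff_j$ generate $\cH$ and satisfy
$\Delta\ff_j=\ff_j\otimes1+1\otimes\ff_j$. Let $a=\ff_{j_1}\cdots\ff_{j_m}$ be a
word. Write $a_p$ for the word with its $p$-th letter deleted, and
$\gamma_{<p}$, $\gamma_{>p}$ for the degrees of the parts before and after that
letter. The adjoints of left and right multiplication by $\ff_j$ are then
\begin{equation}\label{partials}
\partial_ja=\sum_{j_p=j}q^{(\gamma_{<p},\alpha_j)/2}a_p,\qquad
\partial'_ja=\sum_{j_p=j}q^{(\gamma_{>p},\alpha_j)/2}a_p.
\end{equation}
So two words are orthogonal unless they have the same letters, and their
pairing is unchanged if both are reversed. The form on $\cH$ is nondegenerate.
Hence the ideal of relations among the $\ff_j$ is homogeneous in each letter
and stable under reversal.

Let $\cT^n$ be the dual of the degree $\beta$ part of
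$\cH_+^{\otimes n}\otimes\cH$. Put
$c^\gamma=\zeta^\gamma q^{(\langle\gamma,\beta\rangle-\langle\beta,\gamma\rangle)/2}$,
and for $\tau\in\cT^{n-1}$ define
\begin{equation}\label{hochschild}
\begin{split}
(d\tau)(a_0,\ldots,a_n)={}&c^{\deg a_0}\,\tau(a_1,\ldots,a_{n-1},a_na_0)\\
&+\sum_{j=1}^n(-1)^j\tau(a_0,\ldots,a_{j-1}a_j,\ldots,a_n).
\end{split}
\end{equation}

\begin{lemma}\label{algebraic}
We have $H^i(\cT)\cong\Ext^i_{\mathbf{U}}(M(\lambda-\beta),M(\lambda))$. For
$i=0$, a singular vector $\theta$ corresponds to $\tau=(\theta,\cdot)$. The
same holds for $\mathbf{U}(\mathfrak{g})$ if $\cH$ is replaced by the
subalgebra generated by the $\ff_i$ with $i\in I$.
\end{lemma}

\begin{proof}
Let $W$ be a graded $\cH$-bimodule. Define operators on $W$ by
\[L_jw=\ff_jw,\qquad R_jw=-q^{-\lambda_j+(\alpha_j,\deg w)/2}\,w\ff_j.\]
A word in the $R_j$ acts as right multiplication by the reversed word, times a
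scalar that does not depend on the order of the letters. So the $R_j$, like the
$L_j$, satisfy the relations of $\cH$. Moreover
$R_jL_l=q^{(\alpha_j,\alpha_l)/2}L_lR_j$. By Green's theorem,
$\ff_j\mapsto L_j+R_j$ makes $W$ into a left $\cH$-module, which we call
$W^\star$.

By (\ref{dictionary}),
$q^{-\lambda_j+(\alpha_j,\beta-\alpha_j)/2}=c^{\alpha_j}$. Therefore
$(\C\otimes_\cH W^\star)_\beta$ is the quotient of $W_\beta$ by the relations
$aw=c^{\deg a}wa$. Apply this to the normalized bar resolution
$W_n=\cH\otimes\cH_+^{\otimes n}\otimes\cH$ of the bimodule $\cH$. We find that
$\cT$ is the dual of the complex $(\C\otimes_\cH W_\bullet^\star)_\beta$.

Each $W_n^\star$ is free. Indeed, $a\in\cH$ sends $1\otimes w$ to $a\otimes w$
plus terms whose first factor has smaller degree. Thus $H^i(\cT)$ is the dual
of $\Tor_i^\cH(\C,\cH^\star)_\beta$.

Now let $a\in M(\lambda)$ be a word of degree $\gamma+\alpha_j$. The relations
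of $\mathbf{U}$ give
\[\se_ja=\sum_{j_p=j}\left(q^{(\lambda_j-(\gamma_{>p},\alpha_j))/2}
-q^{-(\lambda_j-(\gamma_{>p},\alpha_j))/2}\right)a_p.\]
Since $\gamma=\gamma_{<p}+\gamma_{>p}$, comparison with (\ref{partials}) yields
\[\sk_j^{-1}\se_ja=\partial_ja-q^{-\lambda_j+(\alpha_j,\gamma)/2}\,\partial'_ja.\]
This is the adjoint of $L_j+R_j$. By the homogeneity and reversal properties,
the elements $\sk_j^{-1}\se_j$ generate an algebra
$\mathbf{U}^+\cong\cH^{\mathrm{op}}$. We have shown that $M(\lambda)$, as a
module over it, is the graded dual of $\cH^\star$. Let $\C_\beta$ be the
trivial $\mathbf{U}^+$-module in degree $\beta$. Shapiro's lemma and the
duality between Ext and Tor give
\[\Ext^i_{\mathbf{U}}(M(\lambda-\beta),M(\lambda))
=\Ext^i_{\mathbf{U}^+}(\C_\beta,M(\lambda))
=\bigl(\Tor_i^\cH(\C,\cH^\star)_\beta\bigr)^*,\]
where the middle group is taken in graded modules. The same proof works using
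only the generators indexed by $I$.
\end{proof}

We turn to the $p$-adic side. Let $V=\bigoplus_iF^{\beta(i)}$. A
\textit{lattice} will mean an $I$-graded $\oo$-lattice in $V$, and
$\Lambda^\circ$ is the standard one. Let $\cB$ be the simplicial complex whose
$n$-simplices are the chains
\[\sigma:\qquad\Lambda_0\supsetneq\Lambda_1\supsetneq\cdots\supsetneq\Lambda_n
\supseteq\Lambda_{n+1}=\varpi\Lambda_0,\]
with vertices $\Lambda_0,\ldots,\Lambda_n$. This is a triangulation of the
extended building of $G$, so it is contractible. The group $G$ preserves the
order of the vertices, and the stabilizers $G_\sigma$ are compact and open.
The \textit{type} of $\sigma$ is the list of dimension vectors
$\gamma_j=\dim\Lambda_j/\Lambda_{j+1}$, of which only $\gamma_n$ may be zero.
There is one $G$-orbit of simplices of each type.

Let $E_\sigma$ be the set of $x\in E$ that preserve every $\Lambda_j$. Such an
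$x$ makes $\gr_\sigma x=\bigoplus_j\Lambda_j/\Lambda_{j+1}$ a representation of
$Q$ over $k$. Let $E_\sigma^+$ consist of the $x$ that act on it by zero. Let
$\cS_\sigma$ be the space of functions supported on $E_\sigma$ and invariant
under translation by $E_\sigma^+$. If $\sigma'$ is a face of $\sigma$, then
$\cS_\sigma\subseteq\cS_{\sigma'}$. So every subcomplex $Y$ has a chain complex
\[C_n(Y)=\bigoplus_{\sigma\subseteq Y,\ \dim\sigma=n}\cS_\sigma,\]
with an augmentation $C_0(Y)\to\cS$. Write $C=C(\cB)$. The image of its
augmentation is $\cS_0$. Each $C_n$ is a projective $G$-module, since it is a
sum of modules compactly induced from compact open subgroups.

\begin{lemma}\label{cochains}
The complex $\Hom_G(C,\chi)$ is isomorphic to $\cT$.
\end{lemma}

\begin{proof}
An element of $\Hom_G(C_n,\chi)$ is a family of functionals $D_\sigma$ on
$\cS_\sigma$ with $D_{g\sigma}(g\phi)=\chi(g)D_\sigma(\phi)$. Let
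$a_j\in\cH_{\gamma_j}$. For $\sigma$ of type $(\gamma_0,\ldots,\gamma_n)$,
define $\phi_\sigma\in\cS_\sigma$ by
$\phi_\sigma(x)=\prod_ja_j(\Lambda_j/\Lambda_{j+1})$, and put
\begin{equation}\label{taudef}
\tau(a_0,\ldots,a_n)=q^{\sum_{j<l}\langle\gamma_j,\gamma_l\rangle/2}
\sum_{\sigma:\,\Lambda_0=\Lambda^\circ}D_\sigma(\phi_\sigma).
\end{equation}
Here $\sigma$ runs over simplices of the given type, and all the terms are
equal. Since $\chi$ is unramified, $D_\sigma$ is $G_\sigma$-invariant. The
$G_\sigma$-invariants of $\cS_\sigma$ are $\bigotimes_j\cH_{\gamma_j}$. Hence
$D\mapsto\tau$ is a bijection onto $\cT^n$.

To compare differentials, take $D$ of degree $n-1$. Let $\sigma_j$ be the face
of an $n$-simplex $\sigma$ that omits $\Lambda_j$. For $j\geqslant1$, summing
$\phi_\sigma$ over the choices of $\Lambda_j$ forms the Hall product of
$a_{j-1}$ and $a_j$. This gives the $j$-th term of (\ref{hochschild}).

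For $j=0$ we claim that
\[\sum_{\sigma:\,\Lambda_0=\Lambda^\circ}D_{\sigma_0}(\phi_\sigma)
=\zeta^{\gamma_0}\sum_{\sigma:\,\Lambda_1=\Lambda^\circ}D_{\sigma_0}(\phi_\sigma).\]
The sums are indexed by graded flags over $k$ of types
$(\gamma_0,\ldots,\gamma_n)$ and $(\gamma_1,\ldots,\gamma_n,\gamma_0)$, so they
have the same number of terms. An element $g$ that carries a simplex in the
second sum to one in the first has $\chi(g)=\zeta^{\gamma_0}$. This proves the
claim. The last piece $\Lambda_n/\varpi\Lambda_1$ of $\sigma_0$ contains
$\varpi\Lambda_0/\varpi\Lambda_1\cong\Lambda_0/\Lambda_1$, with quotient
$\Lambda_n/\varpi\Lambda_0$. So in the second sum, summation over $\Lambda_0$
forms the product of $a_n$ and $a_0$. Finally, moving $\gamma_0$ from first to
last place lowers the exponent in (\ref{taudef}) by
$(\langle\gamma_0,\beta\rangle-\langle\beta,\gamma_0\rangle)/2$. This replaces
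$\zeta^{\gamma_0}$ by $c^{\gamma_0}$ and gives the first term
of~(\ref{hochschild}).
\end{proof}

We must now show that $C$ resolves a direct summand of $\cS$. Let
$p_\sigma:\cS\to\cS_\sigma$ be the projection that restricts a function to
$E_\sigma$ and averages it over $E_\sigma^+$.

A homogeneous basis $(b_a)$ of $V$ gives an apartment, in which the integer
point $y$ is the lattice $\bigoplus\varpi^{y_a}\oo b_a$. Any two simplices lie
in a common apartment. The matrix entries $x_{ab}$ are coordinates on $E$. If
$y$ is an interior point of $\sigma$, then $E_\sigma$ is defined by
$\val x_{ab}\geqslant y_a-y_b$, and $E_\sigma^+$ by the strict inequalities.
Therefore
\begin{equation}\label{tensor}
p_\sigma=\bigotimes\epsilon_{y_a-y_b},
\end{equation}
where $\epsilon_d$ is the operator on $\cS(F)$ that restricts to
$\{\val\geqslant d\}$ and averages over $\{\val>d\}$.

\begin{lemma}\label{idempotents}
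The projections $p_\Lambda$ for the vertices of $\sigma$ commute, and their
product is $p_\sigma$. For any two lattices,
$p_\Lambda p_{\Lambda\cap\Lambda'}p_{\Lambda'}=p_\Lambda p_{\Lambda'}$.
\end{lemma}

\begin{proof}
For an integer $m$ we have
$\epsilon_m\epsilon_{m+1}=\epsilon_{m+1}\epsilon_m=\epsilon_{m+1/2}$, which
gives the first assertion. For the second, $\Lambda\cap\Lambda'$ has
coordinates $y''_a=\max(y_a,y'_a)$, and $y''_a-y''_b$ lies between $y_a-y_b$
and $y'_a-y'_b$. So it suffices to show
$\epsilon_l\epsilon_m\epsilon_n=\epsilon_l\epsilon_n$ for integers with $m$
strictly between $l$ and $n$. If $l<m<n$, then $\epsilon_m$ acts on the image
of $\epsilon_n$ by averaging alone, and $\epsilon_l$ averages over a larger
group. If $l>m>n$, it acts by restriction alone, and $\epsilon_l$ restricts to
a smaller set.
\end{proof}

For $\phi\in\cS_\sigma$, let $[\phi]$ be the class in $H_0$ of $\phi$ placed at
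a vertex of $\sigma$. The choice of vertex does not matter.

\begin{proposition}\label{acyclic}
We have $H_n(C)=0$ for $n>0$.
\end{proposition}

\begin{proof}
Call a finite set $Y$ of lattices a \textit{lower set} if it has a smallest
element $\Lambda^-$ and contains every lattice between $\Lambda^-$ and any of
its elements. We identify $Y$ with the subcomplex that it spans. Every finite
subcomplex lies in a lower set. So it is enough to prove that $H_n(C(Y))=0$ for
$n>0$, which we do by induction on $|Y|$. The case $|Y|=1$ is clear.

Let $\Lambda\neq\Lambda^-$ be maximal in $Y$. Its link in $Y$ is the smaller
lower set
\[Z=\{\Lambda'\mid\Lambda^-+\varpi\Lambda\subseteq\Lambda'\subsetneq\Lambda\}.\]
Every chain in $Z$ is a simplex, and $Z$ is closed under intersection.

We claim that $H_0(C(Z))\to\cS$ is injective, with left inverse
\[\phi\longmapsto\sum_{\sigma\subseteq Z}(-1)^{\dim\sigma}[p_\sigma\phi].\]
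Take $\Lambda'\in Z$ and $\phi\in\cS_{\Lambda'}$. We pair off the simplices. If
some vertex of $\sigma$ is not contained in $\Lambda'$, let $\Lambda''$ be the
smallest such vertex, and insert or delete $\Lambda''\cap\Lambda'$. Otherwise
insert or delete $\Lambda'$. By Lemma~\ref{idempotents}, paired simplices give
the same function $p_\sigma\phi$. They share a vertex, so their terms cancel.
Only the vertex $\Lambda'$ is unpaired, and the sum is $[\phi]$, as claimed.

By the claim and induction, $C(Z)$ resolves a subspace of $\cS$. By
Lemma~\ref{idempotents}, $p_\Lambda$ is an idempotent endomorphism of this
complex. Its image has terms $\bigoplus\cS_{\sigma\cup\{\Lambda\}}$ and resolves
a subspace of $\cS_\Lambda$. Now $C(Y)/C(Y\setminus\{\Lambda\})$ is the cone of
$p_\Lambda C(Z)\to\cS_\Lambda$, so its homology lies in degree zero. Since
$Y\setminus\{\Lambda\}$ is a lower set, the induction is complete.
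\end{proof}

\begin{proposition}\label{split}
The map $H_0(C)\to\cS$ has a $G$-equivariant left inverse.
\end{proposition}

\begin{proof}
Here we divide each apartment by the line through $(1,\ldots,1)$. This gives a
convex subcomplex of the reduced building of $\GL(V)$, whose facets are cut out
by the hyperplanes $y_a-y_b\in\Z$. By (\ref{tensor}), $p_\sigma$ depends only
on the facet. So does $[p_\sigma\phi]\in H_0(C)$, since the edge
$\Lambda\supset\varpi\Lambda$ identifies $\cS_\Lambda$ with
$\cS_{\varpi\Lambda}$.

Recall that the \textit{enclosure} of two points of an apartment is the
intersection of the half-spaces $y_a-y_b\leqslant m$, $m\in\Z$, that contain
them. It lies in every apartment, and in every convex subcomplex, that contains
the two points. For a finite convex subcomplex $\Sigma$, sum over its facets
and put
\[s_\Sigma(\phi)=\sum_{\sigma\subseteq\Sigma}(-1)^{\dim\sigma}[p_\sigma\phi]
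\in H_0(C).\]
We will show that this is independent of $\Sigma$ when $\Sigma$ is large.

Fix a lattice $\Lambda$. Choose an integer $r\geqslant0$ such that $\phi$ is
supported on $\varpi^{-r}E_\Lambda$ and invariant under
$\varpi^{r+1}E_\Lambda$. Use apartments with origin $\Lambda$. Partition
$\mathbb{R}$ into the integers in $[-r,r]$, the open unit intervals between
them, and the intervals $(m,m+1]$ and $[-m-1,-m)$ for integers $m\geqslant r$.
On functions on $\varpi^{-r}\oo/\varpi^{r+1}\oo$, the operator $\epsilon_d$
depends only on the part containing $d$. Indeed, for $d>r$ it acts by
restriction alone, and for $d<-r$ by averaging alone.

For a point $y$, let $\Pi$ be the set of $y'$ in the apartment such that
$y'_a-y'_b$ and $y_a-y_b$ lie in the same part for all $a,b$. It is a bounded
convex union of facets. It lies in the enclosure of $0$ and $y$, so it does not
depend on the apartment. Thus the sets $\Pi$ partition every $\Sigma$ that
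contains $\Lambda$. By (\ref{tensor}), $p_\sigma\phi$ is the same for all facets
$\sigma\subseteq\Pi$. Since $\Pi$ is connected, so is $[p_\sigma\phi]$. The
contribution of $\Pi$ to $s_\Sigma(\phi)$ is this class times the compactly
supported Euler characteristic of $\Pi$.

Suppose that $\max(y_a-y_b)>r\dim V$. When the coordinates of $y$ are sorted,
some gap between consecutive ones exceeds $r$. Consider the direction that
raises equally all coordinates above this gap. Only the differences across the
gap change, and each is confined to an interval $(m,m+1]$. So every line in
this direction meets $\Pi$ in a half-open interval or not at all. Hence $\Pi$
has Euler characteristic zero.

It follows that $s_\Sigma(\phi)$ has a stable value $s(\phi)$. The map $s$ is
linear, and it is equivariant because $G$ permutes the subcomplexes $\Sigma$.
If $\phi\in\cS_\Lambda$ we may take $r=0$. Then only $\Pi=\{\Lambda\}$
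contributes, and $s(\phi)=[\phi]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{acyclic} and~\ref{split}, $\cS_0$ is a direct summand of
$\cS$ and $C$ is a projective resolution of it. Lemmas~\ref{algebraic}
and~\ref{cochains} give (\ref{mainiso}). In degree zero they give
$(\theta,a)=D(\widetilde a)$, which is (\ref{theta}). Since the relations of
$\cH$ are homogeneous in each letter, sending the $\ff_j$ with $j\notin I$ to
zero retracts $\cH$ onto the subalgebra generated by the others. So the complex
$\cT$ of that subalgebra is a direct summand of the complex of $\cH$.
\end{proof}

From now on $\beta$ has finite type. We may discard the vertices where $\beta$
vanishes, and then $Q$ has no cycles. We need three known facts. A
representation is \textit{exceptional} if its endomorphisms are scalars and it
has no self-extensions.
\begin{enumerate}
\item[(a)] For each dimension vector $\gamma$ of an exceptional representation
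over an algebraically closed field, there is a representation $X_\gamma$ on
free $\Z$-modules that gives the unique exceptional representation of dimension
$\gamma$ over every field. The groups $\Hom(X_\gamma,X_{\gamma'})$ and
$\Ext^1(X_\gamma,X_{\gamma'})$ are free, and hence commute with base change.
See Crawley-Boevey~\cite{CBrigid}.
\item[(b)] Over an algebraically closed field, an indecomposable representation
with a nonscalar endomorphism has a subrepresentation with scalar endomorphisms
and a nonzero self-extension. This is Ringel's lemma; see
\cite[Section~2]{CBlec}.
\item[(c)] For a filtered representation $N$ we have
$\dim\End N\leqslant\dim\End(\gr N)$, with equality only if the filtration
splits. This follows by iterating the case of a short exact sequence,
\cite[Section~3]{CBlec}.
\end{enumerate}
The Euler form is $\dim\Hom-\dim\Ext^1$. So by (b), every indecomposable of
dimension at most $\beta$ over an algebraically closed field is exceptional. By
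(a) and the Noether-Deuring theorem, every representation of dimension at most
$\beta$, over any field, is a direct sum of base changes of the $X_\gamma$.

\begin{lemma}\label{good}
If $x\in E_\sigma$, then $\dim_F\End x\leqslant\dim_k\End(\gr_\sigma x)$. Call
the pair $(\sigma,x)$ \textup{good} if equality holds. The pair is good if and
only if $\Lambda_0=\Gamma_0\oplus\cdots\oplus\Gamma_n$ as a representation over
$\oo$, where each $\Gamma_j$ is a direct sum of representations
$X_\gamma\otimes\oo$ and
\[\Lambda_l=\varpi\Gamma_0\oplus\cdots\oplus\varpi\Gamma_{l-1}\oplus
\Gamma_l\oplus\cdots\oplus\Gamma_n\qquad\text{for all }l.\]
In particular, good pairs are classified up to $G$ by the list of isomorphism
classes of the $\Lambda_j/\Lambda_{j+1}$, and every list occurs.
\end{lemma}

\begin{proof}
Let $N=\Lambda_0/\varpi\Lambda_0$. The ring $\End\Lambda_0$ has rank
$\dim_F\End x$, and its reduction embeds in $\End N$. With (c), this gives the
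inequality. If equality holds, then $\End\Lambda_0\to\End N$ is onto and the
filtration of $N$ splits. Decompose $N$ into indecomposables compatibly with a
splitting. Since $\oo$ is complete, the corresponding idempotents lift to
$\End\Lambda_0$. Each resulting summand $\Gamma$ of $\Lambda_0$ reduces to some
$X_\gamma\otimes k$. By Nakayama's lemma, $\Ext^1(X_\gamma\otimes\oo,\Gamma)=0$,
so the isomorphism lifts and $\Gamma\cong X_\gamma\otimes\oo$. This gives the
decomposition. Conversely, a pair with such a decomposition is good by~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
For $j\neq l$, the words $\ff_j\ff_l$ and $\ff_l\ff_j$ are real unit vectors
with inner product $q^{(\alpha_j,\alpha_l)/2}$. So
$(\alpha_j,\alpha_l)\leqslant0$, as observed in \cite{SV}. If $j\notin I$, it
follows that $\langle\alpha_j,\alpha_j\rangle\leqslant0$, whence
$\alpha_j\not\leqslant\beta$. Thus $\mathbf{U}$ and $\mathbf{U}(\mathfrak{g})$
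have the same complex $\cT$.

Let $P$ be the chain complex of $\cB$ with constant coefficients $\cS$. It is a
projective resolution of $\cS$ that contains $C$. By Theorem~\ref{main}, it
remains to show that $\Hom_G(P,\chi)\to\Hom_G(C,\chi)$ is a quasi-isomorphism.

Let $\Omega_d\subseteq E$ be the open set where $\dim\End x\leqslant d$. Then
$\Omega_d\setminus\Omega_{d-1}$ is a finite union of orbits of the same
dimension, and each is open in it. Filter $P$ by the spaces $\cS(\Omega_d)$.
Filter $C$ by the functions supported where
$\dim\End(\gr_\sigma x)\leqslant d$. These are subcomplexes by (c), and the
inclusion $C\subseteq P$ respects the filtrations by Lemma~\ref{good}. The
graded pieces are again projective, so it is enough to treat them.

The graded complex of $P$ is the sum, over orbits $O$, of the chain complexes
$P^O$ with coefficients $\cS(O)$. The graded space of $\cS_\sigma$ has a basis
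of cosets of $E_\sigma^+$. A coset maps to the characteristic function of the
set of its points $x$ for which $(\sigma,x)$ is good. By Lemma~\ref{good}, this
set is nonempty and lies in one $G_\sigma$-orbit. So the graded complex of $C$
is a sum of subcomplexes $C^O\subseteq P^O$, spanned by these characteristic
functions.

Fix $x\in O$, and write $x=\bigoplus X_\gamma\otimes W_\gamma$ with vector
spaces $W_\gamma$ over $F$. Its stabilizer is $A=L\ltimes R$, where
$L=\prod\GL(W_\gamma)$ and $R$ is unipotent. An element of $\Hom_G(P^O,\chi)$
is an equivariant family of distributions $D_\sigma$ on $O$. Each is
$G_\sigma$-invariant, and so is a smooth measure. Let $h(\sigma)$ be its
density at $x$, relative to a fixed smooth measure near $x$. This identifies
$\Hom_G(P^O,\chi)$ with the complex of cochains $h$ on $\cB$ such that
\begin{equation}\label{xi}
h(a\sigma)=\xi(a)h(\sigma),\qquad
\xi(a)=\chi(a)\,\bigl|\det(\operatorname{Ad}a\mid\End x)\bigr|,\qquad a\in A.
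\end{equation}
The determinant is the inverse of the Jacobian of $a$ on $O=G/A$ at $x$.

Restriction to $\Hom_G(C^O,\chi)$ is onto, because the $G_\sigma$ are compact.
On a $G_\sigma$-orbit, $D_\sigma$ is a multiple of a positive measure. So the
kernel of restriction consists of the $h$ that vanish on every $\sigma$ for
which $(\sigma,x)$ is good.

The lattices $\bigoplus X_\gamma\otimes\Lambda_\gamma$, with $\Lambda_\gamma$ a
lattice in $W_\gamma$, form a copy $\cB_L\subseteq\cB$ of the extended building
of $L$. By Lemma~\ref{good}, the simplices that are good for $x$ are exactly
the $A$-conjugates of simplices of $\cB_L$. The lemma also shows that two
simplices of $\cB_L$ are conjugate under $A$ only if they are conjugate under
$L$. Since $\xi$ is trivial on compact subgroups, restriction from the complex
(\ref{xi}) to the $(L,\xi)$-equivariant cochains on $\cB_L$ is onto, and it has
the kernel just described. So $\Hom_G(C^O,\chi)$ is this complex of cochains
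on~$\cB_L$.

Finally, $R$ is a union of compact subgroups, so $\xi$ is trivial on $R$ and
taking $R$-coinvariants is exact. The $R$-coinvariants of the chains of $\cB$
therefore form a projective resolution of the trivial $L$-module. So do the
chains of $\cB_L$. The natural map between them is then a homotopy equivalence.
Applying $\Hom_L(\cdot,\xi)$ completes the proof.
\end{proof}

\section{\label{apps}Orbits, R-polynomials and principal series}

The last proof also computes the contribution of a single orbit, and this is
what we need for the applications. We continue to assume that $\beta$ has
finite type. Call the orbit $O$ of $x$ \textit{resonant} if
\begin{equation}\label{resonant}
t^\gamma=q^{\dim\Hom(X_\gamma,x)-\dim\Ext^1(x,X_\gamma)}
\end{equation}
for every summand $X_\gamma$ of $x$, with dimensions taken over $F$. Let $m(O)$
be the number of distinct summands.

\begin{proposition}\label{orbit}
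If $O$ is resonant, then $\Ext^i_G(\cS(O),\chi)\cong\bigwedge^i\C^{m(O)}$.
Otherwise all these groups vanish.
\end{proposition}

\begin{proof}
We have just seen that the group is $\Ext^i_L(\C,\xi)$. Let $L^\circ$ be the
kernel of $\val\det:L\to\Z^{m(O)}$. It acts on the reduced building of $L$ with
compact stabilizers and with quotient a product of simplices, so it has no
higher cohomology. Hence $\Ext^i_L(\C,\xi)=H^i(\Z^{m(O)},\xi)$. This is the
exterior power if $\xi=1$, and zero otherwise. If $a\in\GL(W_\gamma)$ has
$\val\det a=1$, then by (\ref{dictionary}) and (\ref{xi}),
\[\xi(a)=t^{-\gamma}q^{\langle\beta,\gamma\rangle}\,
q^{\dim\Hom(X_\gamma,x)-\dim\Hom(x,X_\gamma)}.\]
Since $\langle\beta,\gamma\rangle=\dim\Hom(x,X_\gamma)-\dim\Ext^1(x,X_\gamma)$,
the condition $\xi=1$ is~(\ref{resonant}).
\end{proof}

Thus the filtration by orbits gives a spectral sequence that starts with one
exterior algebra for each resonant orbit and converges to the extensions of
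Verma modules. Its first page is counted by an R-polynomial.

\begin{proposition}
Let $Q$ be a Dynkin quiver, $\nu$ a regular dominant integral weight, and $u<v$
in the Weyl group of $\mathfrak{g}$. Take $\lambda+\rho=u\nu$ and
$\beta=u\nu-v\nu$. Then
\[R_{u,v}(q)=\sum_{O\ \mathrm{resonant}}q^{(l(v)-l(u)-m(O))/2}(q-1)^{m(O)}.\]
\end{proposition}

\begin{proof}
There is a reflection order on the positive roots such that $\gamma<\gamma'$
implies $\Hom(X_\gamma,X_{\gamma'})=0$ and $\Ext^1(X_{\gamma'},X_\gamma)=0$. It
comes from a reduced word for the long element adapted to $Q$; see
\cite[Section~4]{Lus}. Let $x=\bigoplus_{j=1}^mX_{\gamma_j}^{a_j}$ with
$\gamma_1<\cdots<\gamma_m$ and $a_j>0$. Then (\ref{resonant}) becomes
\[a_j=\Bigl(u\nu-\sum_{l<j}a_l\gamma_l,\;\gamma_j\Bigr).\]
Put $w_0=u$ and $w_j=r_{\gamma_j}w_{j-1}$. Inductively, the condition says
$a_j=(w_{j-1}\nu,\gamma_j)$. This number is positive exactly when
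$w_j>w_{j-1}$, and $\sum a_j\gamma_j=\beta$ exactly when $w_m=v$. So the
resonant orbits correspond to the paths from $u$ to $v$ in the Bruhat graph
whose labels increase. Dyer's formula~\cite{Dye} states that $R_{u,v}$ is the
sum of $q^{(l(v)-l(u)-m)/2}(q-1)^m$ over these paths, where $m$ is the number
of edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{branching}]
Let $\Omega\subseteq E$ be the open set where all arrows are injective. We
first show that no orbit outside $\Omega$ is resonant. If $x\notin\Omega$, then
$x=x'\oplus x''$, where $x'$ has injective arrows and $x''\neq0$ vanishes at
the center. The arms have type $A$, so we can choose an indecomposable summand
$X_\gamma$ of $x''$ with $\Ext^1(x'',X_\gamma)=0$. No arrow enters the arm that
supports $\gamma$. So $\Ext^1(x',X_\gamma)$ may be computed on that arm, where
$x'$ is projective, and it vanishes too. The exponent in (\ref{resonant}) is
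then positive, and our hypothesis on $t$ rules this out. By
Proposition~\ref{orbit}, restriction gives
\begin{equation}\label{restrict}
\Ext^i_G(\cS,\chi)\cong\Ext^i_G(\cS(\Omega),\chi).
\end{equation}

Now consider one arm. Let $H$ be the product of the general linear groups at
its vertices, and $\iota$ the standard chain of inclusions ending in $F^n$. The
chains of injections form a principal $H$-bundle over $\GL_n(F)/P$. To a test
function $\phi$ on this bundle we attach the Godement section
\[f_\phi(g)=\int_H\phi(h^{-1}g^{-1}\iota)\,\chi(h)^{-1}\,dh.\]
The stabilizer of $\iota$ consists of the elements
$(p^{(1)},\ldots,p^{(r)},p)$ with $p\in P$. So $f_\phi$ satisfies (\ref{arm}),
and $\phi\mapsto f_\phi$ identifies the $(H,\chi)$-coinvariants with $\pi$.
Because the bundle is principal, its space of test functions is projective over
$H$. Take twisted coinvariants, for all the arms, of a projective resolution of
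$\cS(\Omega)$. The result is a projective resolution of
$\pi_1\otimes\cdots\otimes\pi_m$. The theorem now follows from (\ref{restrict})
and Theorem~\ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{casselman}]
On either arm $\langle\beta,\alpha_j\rangle=1$, and at the center
$\langle\beta,\alpha_0\rangle=2-n$. So (\ref{dictionary}) and (\ref{tv}) give
$\zeta_j=qz_{j+1}/z_j$ on the first arm. On the second arm they give the same
formula with $(v\zz)^{-1}$ in place of $\zz$, and at the center
$\zeta_0=q^{1-n}z_{v^{-1}(n)}/z_n$. By (\ref{arm}), $\pi_1$ and $\pi_2$ are the
twists of $V_\zz$ and $V_{(v\zz)^{-1}}$ by the unramified characters taking
$\varpi$ to
\[q^{(1-n)/2}z_n^{-1}\qquad\text{and}\qquad q^{(1-n)/2}z_{v^{-1}(n)}.\]
The product of these two numbers is $\zeta_0$. Hence
$\Hom(\pi_1\otimes\pi_2,\chi_0)=\Hom(V_\zz,V_{v\zz})$. By our assumption on
$\zz$, both principal series are irreducible, and $\mathcal{A}_v$ spans this
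space. By Theorem~\ref{branching} and its proof, the singular vectors of degree
$\beta$ form a line. It is given by (\ref{theta}) for a distribution $D$ whose
restriction to $\Omega$ is
\[D(\phi\otimes\phi')=\int_{\GL_n(\oo)}
\mathcal{A}_vf_\phi(\kappa)\,f_{\phi'}(\kappa)\,d\kappa.\]
We have suppressed the twists, which are trivial on $\GL_n(\oo)$.

Give all maximal compact subgroups volume one. For a flag $y$ in $k^n$, let
$\phi^y$ be the characteristic function of the chains over $\oo$ that reduce to
injections with image $y$. On $\GL_n(\oo)$, its Godement section is $1$ if
$\kappa^{-1}$ takes the standard flag to $y$, and $0$ otherwise. The function
$\widetilde{1_{N_u}}$ is supported in $\Omega$. It is the sum of
$\phi^y\otimes\phi^{y'}$ over the pairs $(y,y')$ isomorphic to $N_u$. This sum
is invariant under $\GL_n(\oo)$, so the integrand is constant and we may
evaluate it at $\kappa=1$. There $y'$ must be the standard flag, and the
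sections of the $\phi^y$ add up to $\phi_u$. Therefore
\[D(\widetilde{1_{N_u}})=\mathcal{A}_v\phi_u(1)=\overline{r_{u,v}}.\]
Finally, $\Aut N_u=B(k)\cap uB(k)u^{-1}$ has order $q^{-l(u)}|B(k)|$, and
$r_{v,v}=1$. Dividing (\ref{theta}) by $|B(k)|$ gives the result.
\end{proof}

Two questions remain. Distributions on quiver spaces can be multiplied by
parabolic induction. We expect this to correspond to the Yoneda product, so
that the derived category generated by Verma modules would have a $p$-adic
description, but we have not proved it. Also, Theorem~\ref{main} involves every
symmetric Kac-Moody algebra, while Theorem~\ref{casselman} reaches Casselman's
original matrix only for $\GL_n$. We do not know what replaces the Verma module
for the other reductive groups.

\begin{thebibliography}{99}

\bibitem{AMSS} P.~Aluffi, L.~Mihalcea, J.~Sch\"urmann and C.~Su. Motivic Chern
classes of Schubert cells, Hecke algebras, and applications to Casselman's
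problem. arXiv:1902.10101.

\bibitem{AS} T.~Arakawa and T.~Suzuki. Duality between $\mathfrak{sl}_n(\C)$
and the degenerate affine Hecke algebra. \textit{J. Algebra} 209, 1998.

\bibitem{BKV} R.~Bezrukavnikov, D.~Kazhdan and Y.~Varshavsky. On the depth $r$
Bernstein projector. arXiv:1504.01353.

\bibitem{Boe} B.~Boe. A counterexample to the Gabber-Joseph conjecture.
\textit{Contemp. Math.} 139, 1992.

\bibitem{BBBF} B.~Brubaker, V.~Buciumas, D.~Bump and S.~Friedberg. Hecke
modules from metaplectic ice. \textit{Selecta Math.} 24, 2018.

\bibitem{BN} D.~Bump and M.~Nakasuji. Casselman's basis of Iwahori vectors and
Kazhdan-Lusztig polynomials. \textit{Canad. J. Math.} 71, 2019.

\bibitem{Cas} W.~Casselman. The unramified principal series of $p$-adic groups.
I. The spherical function. \textit{Compositio Math.} 40, 1980.

\bibitem{CBlec} W.~Crawley-Boevey. \textit{Lectures on representations of
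quivers}. Oxford, 1992.

\bibitem{CBrigid} W.~Crawley-Boevey. Rigid integral representations of quivers.
\textit{CMS Conf. Proc.} 18, 1996. Extended to arbitrary commutative rings in
arXiv:2301.04941.

\bibitem{Dye} M.~Dyer. Hecke algebras and shellings of Bruhat intervals.
\textit{Compositio Math.} 89, 1993.

\bibitem{FT} P.~Feng and B.~Tsygan. Hochschild and cyclic homology of quantum
groups. \textit{Comm. Math. Phys.} 140, 1991.

\bibitem{GJ} O.~Gabber and A.~Joseph. Towards the Kazhdan-Lusztig conjecture.
\textit{Ann. Sci. \'Ecole Norm. Sup.} 14, 1981.

\bibitem{Gre} J.~A.~Green. Hall algebras, hereditary algebras and quantum
groups. \textit{Invent. Math.} 120, 1995.

\bibitem{Hon} J.~Hong. The poles of Igusa zeta integrals and the
unextendability of semi-invariant distributions. arXiv:1608.02470.

\bibitem{HS} J.~Hong and B.~Sun. Generalized semi-invariant distributions on
$p$-adic spaces. arXiv:1506.02766.

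\bibitem{Lus} G.~Lusztig. Canonical bases arising from quantized enveloping
algebras. \textit{J. Amer. Math. Soc.} 3, 1990.

\bibitem{MS} R.~Meyer and M.~Solleveld. Resolutions for representations of
reductive $p$-adic groups via their buildings. \textit{J. Reine Angew. Math.}
647, 2010.

\bibitem{NN} M.~Nakasuji and H.~Naruse. Yang-Baxter basis of Hecke algebra and
Casselman's problem (extended abstract). Preprint, 2015.

\bibitem{Pra} D.~Prasad. Ext-analogues of branching laws. \textit{Proc.
International Congress of Mathematicians}, 2018.

\bibitem{RSW} S.~Riche, W.~Soergel and G.~Williamson. Modular Koszul duality.
\textit{Compositio Math.} 150, 2014.

\bibitem{Rin} C.~M.~Ringel. Hall algebras and quantum groups. \textit{Invent.
Math.} 101, 1990.

\bibitem{SS} P.~Schneider and U.~Stuhler. Representation theory and sheaves on
the Bruhat-Tits building. \textit{Publ. Math. IH\'ES} 85, 1997.

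\bibitem{SV} B.~Sevenhant and M.~Van den Bergh. A relation between a conjecture
of Kac and the structure of the Hall algebra. \textit{J. Pure Appl. Algebra}
160, 2001.

\bibitem{SZZ} C.~Su, G.~Zhao and C.~Zhong. On the K-theory stable bases of the
Springer resolution. \textit{Ann. Sci. \'Ecole Norm. Sup.} 53, 2020.

\end{thebibliography}

\end{document}
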